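\documentclass[12pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathbf{i}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\hX}{\widehat{\mathbf{X}}}
\newcommand{\hY}{\widehat{\mathbf{Y}}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
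\renewcommand{\Im}{\operatorname{Im}}

\title{Gaussian $\beta$ ensemble characteristic polynomials in the hyperbolic
regime: a short proof of the strong approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lambert and Paquette proved that, until its transfer matrix recurrence comes
close to the turning point, the characteristic polynomial of the Gaussian
$\beta$-ensemble is well approximated by a Hermite polynomial times the
exponential of a Gaussian analytic function. We give a short proof of this
theorem, for the full range of parameters and with the same moderate deviation
bound. The perturbative expansion and the blocking arguments of the original
proof are replaced by a one-step inequality for an explicit quadratic Lyapunov
function. The same inequality gives the uniform approximation away from the
support of the semicircle law, with a better rate.
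\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\beta>0$. The \emph{Gaussian $\beta$-ensemble} (G$\beta$E) of size $N$ is
the law on $\R^N$ with density proportional to
\[
 e^{-\beta N\sum_i\lambda_i^2}\prod_{i>j}|\lambda_i-\lambda_j|^\beta ,
\]
and $\varphi_N(z)=\prod_i(z-\lambda_i)$ is its characteristic polynomial. By
Johansson's theorem \cite{Joh98}, the fluctuations of $\log\varphi_N(z)$ are
asymptotically Gaussian for $z\notin[-1,1]$. Lambert and Paquette \cite{LP23}
strengthened this to a coupling with a Gaussian analytic function. They also
extended the coupling to $z$ on or near the spectrum, for the part of the
three-term recurrence that precedes the turning point. This extension is the
main theorem of \cite{LP23}, and it is an input to their descriptions of
$\varphi_N$ at the edge \cite{LP20} and in the bulk \cite{LP25}.

In this article we give a short proof of both results. We keep the notation of
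\cite{LP23}, whose statements we cite by their numbers in the arXiv version,
but we use none of its lemmas.

\subsection{The recurrence}

Let $b_k\sim\mathcal N(0,2)$ and $a_k\sim\chi_{\beta k}$, $k\ge1$, be
independent, and put
\[
 X_k=\frac{b_k}{\sqrt2},\qquad Y_1=0,\qquad
 Y_k=\frac{a_{k-1}^2-\beta(k-1)}{\sqrt{2\beta(k-1)}}\quad(k\ge2).
\]
Apart from $Y_1$, these variables are centered with variance $1$. Let $\Phi_n$
be the characteristic polynomial of the $n\times n$ Jacobi matrix with diagonal
entries $b_k/\sqrt{4N\beta}$ and off-diagonal entries $a_k/\sqrt{4N\beta}$.
Dumitriu and Edelman \cite{DE02} showed that $\Phi_N$ has the law of
$\varphi_N$, and we identify the two. We have $\Phi_0=1$ and, for $k\ge1$,
\begin{equation}\label{rec}
 \Phi_k=\Big(z-\frac{X_k}{\sqrt{2\beta N}}\Big)\Phi_{k-1}
 -\frac1N\Big(\frac{k-1}{4}+\frac{\sqrt{k-1}\,Y_k}{2\sqrt{2\beta}}\Big)\Phi_{k-2},
\end{equation}
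where the value of $\Phi_{-1}$ is irrelevant. Without the noise $(X_k,Y_k)$,
this recurrence generates the monic Hermite polynomials $\pi_n$ for the weight
$e^{-2Nx^2}$. The zeros of $\pi_n$ lie in $(-\sqrt{n/N},\sqrt{n/N})$. The
characteristic roots of the noiseless recurrence at time $t=(k-1)/N$ are
\[
 \lambda_\pm(t)=\tfrac12\big(z\pm\sqrt{z^2-t}\big),
 \qquad z\notin[-\sqrt t,\sqrt t],
\]
where $\sqrt{z^2-t}\sim z$ at infinity. They have different moduli, which is
what \emph{hyperbolic} refers to. For real $z$ they merge at the \emph{turning
point} $t=z^2$.

\subsection{The Gaussian field}

As in \cite{LP23}, the probability space carries independent standard Brownian
motions $\hX,\hY$ such that, for some $C_0$ and all $N\ge2$, $x\ge0$,
\begin{equation}\label{KMT}
 \P\Big[\max_{k\le N}\Big(\Big|\sum_{i\le k}X_i-\hX_k\Big|
 +\Big|\sum_{i\le k}Y_i-\hY_k\Big|\Big)\ge x\Big]\le2e^{-x/(C_0\log N)}.
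\end{equation}
Our results hold for every such coupling. One exists by Sakhanenko's version of
the Koml\'os--Major--Tusn\'ady theorem \cite[Theorem A]{Sha95}: the partial sums
of independent centered variables with variance $1$ and uniformly exponential
tails can be coupled with a Brownian motion so that the maximal discrepancy
$\Delta_N$ over the first $N$ steps satisfies $\E e^{c\Delta_N}\le CN$ for all
$N$. (To apply it, replace $Y_1$ by an independent standard Gaussian.)

Let $\mathbf X_t=N^{-1/2}\hX_{Nt}$, $\mathbf Y_t=N^{-1/2}\hY_{Nt}$ and
$J(z)=z-\sqrt{z^2-1}$. For $0<t\le1$ and $z\notin[-\sqrt t,\sqrt t]$, define
\begin{equation}\label{field}
 \mathfrak g_t(z)=-\frac12\int_0^t
 \frac{\d\mathbf X_u+J(z/\sqrt u)\,\d\mathbf Y_u}{\sqrt{z^2-u}},
 \qquad \mathrm W=\mathfrak g_1 .
\end{equation}
Integration by parts gives a version that is analytic in $z$ and vanishes at
infinity. For $1\le n\le N$ and $t=n/N$, we set
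\[
 \mathcal E_n(z)=\frac{\exp\big(\sqrt{2/\beta}\,\mathfrak g_t(z)\big)}
 {\E\big[\exp\big(\sqrt{2/\beta}\,\mathfrak g_t(z)\big)\big]},
\]
and we define the error $\Gamma^{(n)}(z)\in\C^2$ by
\begin{equation}\label{Gamma}
 \begin{pmatrix}\Phi_n\\ \Phi_{n-1}\end{pmatrix}
 =\pi_{n-1}\,\mathcal E_n
 \begin{pmatrix}\lambda_+(t)&\lambda_-(t)\\1&1\end{pmatrix}
 \bigg(\begin{pmatrix}1\\0\end{pmatrix}+\Gamma^{(n)}\bigg).
\end{equation}

\subsection{Approximation away from the spectrum}

Let $\mathscr P=\{z\in\C:\ |\Im z|\ge N^{-1/9}\text{ or }
|\Re z|\ge1+N^{-2/9}/2\}$.

\begin{theorem}\label{thm:planar}
There is a constant $C=C(\beta)$ such that for all $N$,
\[
 \P\bigg[\sup_{z\in\mathscr P}
 \bigg|\frac{\varphi_N(z)}{\pi_N(z)\,\mathcal E_N(z)}-1\bigg|\ge CN^{-1/6}\bigg]
 \le e^{-N^{1/10}} .
\]
\end{theorem}

This contains \cite[Theorem 1.5]{LP23}, where $z$ is restricted to a compact
set, the error is $N^{-1/15}$ and the probability is $e^{-cN^{1/45}}$.

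\subsection{Approximation up to the turning point}

\begin{definition}\label{def:hyper}
Fix $\delta\in(0,\frac12)$, and let $0<\Omega\le N^{\delta/6}$ be a parameter
that may depend on $N$. Set
$\mathscr D_H=\{z:\ 0\le\Im z\le2\Re z,\ \Re z\ge N^{\delta-1/2}\}$. For
$z\in\mathscr D_H$, let
\[
 N_p=\lfloor N(\Re z)^2\rfloor,\qquad
 \omega_N=N_p^{1/3}(\Omega\log N_p)^{2/3},\qquad
 N_H=\lfloor N_p-\omega_N\rfloor\wedge N,
\]
and $\Gamma_N(z)=\Gamma^{(N_H)}(z)$. This makes sense whenever $N_H\ge1$, which
is the case on all of $\mathscr D_H$ for $N$ large.
\end{definition}

\begin{theorem}\label{thm:real}
For every $R>0$ there is $c_R=c_R(\beta,\delta)>0$ such that, for all $N$ and
$\Omega$ as in Definition~\ref{def:hyper} and all $\eta>0$,
\[
 \sup_{z\in\mathscr D_H}\P\big[|\Gamma_N(z)|\ge\eta\big]
 \le c_R^{-1}\big(N^{-c_R\eta^2\Omega}+N^{-R\Omega}\big).
\]
\end{theorem}

This is the main theorem of Lambert and Paquette \cite[Theorem 1.7]{LP23}, with
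$N^{-R\Omega}$ in place of their $N^{4-R\Omega}$.

\subsection{Method and earlier work}

In the eigenbasis of the noiseless recurrence, the normalized transfer matrices
are small independent perturbations of $\diag(1,\rho_k)$ with $|\rho_k|<1$. The
difficulty is to show that their product sends $(1,0)$ to a vector $(x_n,y_n)$
close to $(1,0)$, with Gaussian tails on the scale $(\Omega\log N)^{-1/2}$. In
\cite{LP23} the product is expanded in powers of the off-diagonal entries. The
expansion is controlled on short blocks, then used to bound long products, and
finally reorganized as a martingale whose quadratic variation requires a second
blocking argument. We instead follow the single quantity
\[
 Q_k=\varepsilon+|x_k-1|^2+\theta_k|y_k|^2 ,
\]
with explicit deterministic weights $\theta_k$. Expanding the squares shows
that $Q_k^p$ is a supermartingale up to a total factor $e^{\O(p)}$, for $p$ up
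to a small multiple of $\Omega\log N$. Both theorems follow from the resulting
moment bound by Markov's inequality. No matrix concentration inequality and no
Plancherel--Rotach asymptotics are needed.

Three ideas are taken from \cite{LP23}: the change of basis, the summation by
parts that produces $\mathfrak g_t$, and the identification of the Hermite
factor by switching off the noise (used there away from the spectrum). For real
$z$, the hyperbolic regime has also been analyzed by linearizing the recursion
for $\Phi_k/\Phi_{k-1}$, by Augeri, Butez and Zeitouni \cite{ABZ23} and by
Johnstone, Klochkov, Onatski and Pavlyshyn \cite{JKOP20}, in order to prove
central limit theorems. Augeri and Zeitouni \cite{AZ25} obtain exponential
moment estimates by controlling, block by block, the component of the solution
in the contracting direction. We are not aware of an earlier proof of
Theorem~\ref{thm:real} other than the one in \cite{LP23}.

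Deducing tail bounds from a one-step drift inequality is classical, see e.g.\
\cite{Haj82}. Step-by-step moment bounds for random matrix products appear in
\cite{HNTW22}, and with a quadratic Lyapunov function in \cite{DMN21}. Our
contribution is the choice of $Q_k$, which is adapted to the degeneration of
the recurrence at the turning point.

\subsection{Organization}

Section~\ref{sec:prel} fixes the notation and a truncation event. In
Section~\ref{sec:transfer} we change basis, state the estimate for products of
random matrices (Theorem~\ref{thm:prod}), and deduce Theorems~\ref{thm:planar}
and~\ref{thm:real}. Theorem~\ref{thm:prod} is proved in Section~\ref{sec:lyap},
and the Gaussian field is identified in Section~\ref{sec:coupling}. The appendix
contains two elementary computations.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We write $e_1,e_2$ for the standard basis of $\C^2$, $|\cdot|$ for the Euclidean
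norm, and $\|V\|_p=(\E|V|^p)^{1/p}$. Unless stated otherwise, the constants
$c,C>0$ and those implied by $\lesssim$ and $\O(\cdot)$ depend only on $\beta$
and on the constant $C_0$ in \eqref{KMT}, which we regard as fixed with $\beta$.

\subsection{Truncation}

Let $Z_k=1+|X_k|+|Y_k|$. The Laplace transform of the Gamma law gives
$\E e^{xY_k}\le e^{x^2}$ for $|x|\le\sqrt{2\beta}/4$. Hence, uniformly in $k$,
\begin{equation}\label{tail}
 \P[Z_k\ge x]\le Ce^{-cx},\qquad x\ge0 .
\end{equation}
For $u>0$, let $D_1(u)=\sum_{k\le\lceil u\rceil}X_k-\hX_u$ and
$D_2(u)=\sum_{k\le\lceil u\rceil}Y_k-\hY_u$. For $S\ge1$, define the event
\[
 \T_S=\Big\{\max_{k\le N}Z_k\le S,\quad
 \sup_{0<u\le N}\big(|D_1(u)|+|D_2(u)|\big)\le S\Big\},
\]
which does not depend on $z$. The oscillation of a Brownian motion on a unit
interval has Gaussian tails, so \eqref{KMT}, \eqref{tail} and a union bound give
\begin{equation}\label{PT}
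 \P[\T_S^c]\le CNe^{-cS/\log N},\qquad N\ge3 .
\end{equation}

\section{Reduction to a product of hyperbolic matrices}\label{sec:transfer}

We treat both theorems at once. Let $N\ge3$, $1\le n\le N$ and $z\in\C$, and put
$w=\sqrt N z$. Let $\omega,L,p\ge1$ and $S\ge(\log N)^2$ be real numbers such that
\begin{equation}\label{H}
 \omega\le\max\big\{(\Re w)^2-n,\,(\Im w)^2\big\},\qquad \omega\le N,\qquad
 L\le\frac{\omega^{3/2}}{\sqrt{\omega+n}},\qquad S^2pL\le\omega .
\end{equation}
Here $\omega$ measures the distance to the turning point, and $L^{-1/2}$ will be
the size of the error. For Theorem~\ref{thm:real}, $L$ will be of order
$\Omega\log N$.

\subsection{Change of basis}

By \eqref{H}, $w\notin[-\sqrt n,\sqrt n]$. For $0\le u\le n$, let
\[
 s_u=\sqrt{w^2-u},\qquad \ell_u^\pm=\frac{w\pm s_u}{2},\qquad
 V_u=\begin{pmatrix}\ell_u^+&\ell_u^-\\1&1\end{pmatrix},\qquad
 J_u=\frac{\sqrt u}{2\ell_u^+}.
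\]
Thus $\ell^\pm_u=\sqrt N\lambda_\pm(u/N)$, $J_u=J(w/\sqrt u)$ and
$J_u^2=\ell^-_u/\ell^+_u$. Let $k_0$ be the point of $[0,n]$ closest to
$\Re(w^2)$, and put $m_u=\omega+|u-k_0|$. The following lemma, proved in the
appendix, quantifies the hyperbolicity.

\begin{lemma}\label{lem:hyp}
For $0\le u\le n$, we have $|s_u|^2\ge m_u/2$ and $|J_u|^2\le1-L/\omega$.
\end{lemma}

Let $f_1(u)=1/(\sqrt{2\beta}\,s_u)$ and $f_2(u)=J_uf_1(u)$. For $1\le k\le n$,
define
\begin{gather*}
 \rho_k=J_{k-1}^2,\qquad d_k=\frac{s_{k-1}-s_k}{2s_k},\qquad
 \xi_k=f_1(k-1)X_k+f_2(k-1)Y_k,\\
 \zeta_k=\rho_kf_1(k-1)X_k+f_2(k-1)Y_k,\qquad v_k=\E\xi_k^2,
\end{gather*}
and the independent random matrices
\begin{equation}\label{U}
 U_k=e^{\xi_k+v_k/2-d_k}
 \begin{pmatrix}1+d_k&-d_k\\-d_k&1+d_k\end{pmatrix}
 \begin{pmatrix}1-\xi_k&-\zeta_k\\ \xi_k&\rho_k+\zeta_k\end{pmatrix}.
\end{equation}
The exponential factor is chosen to make the top left entry very close to $1$.
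Let $U_k^0$ be the deterministic matrix given by \eqref{U} with
$\xi_k=\zeta_k=v_k=0$. Finally, let $P_k=N^{k/2}\Phi_k(z)$ and
$H_k=N^{k/2}\pi_k(z)$.

\begin{lemma}\label{lem:diag}
With $\Pi=w^{-1}\prod_{k=1}^n\ell_{k-1}^+e^{d_k}$, we have
\[
 \begin{pmatrix}P_n\\P_{n-1}\end{pmatrix}
 =\Pi\,e^{-\sum_{k=1}^n(\xi_k+v_k/2)}\,V_nU_n\cdots U_1e_1,
 \qquad
 \begin{pmatrix}H_n\\H_{n-1}\end{pmatrix}=\Pi\,V_nU^0_n\cdots U^0_1e_1 .
\]
\end{lemma}

\begin{proof}
Choose $P_{-1}=1/w$, so that $(P_0,P_{-1})^\top=w^{-1}V_0e_1$. By \eqref{rec},
$(P_k,P_{k-1})^\top=T_k(P_{k-1},P_{k-2})^\top$, where, with $u=k-1$,
\[
 T_k=\begin{pmatrix}w&-u/4\\1&0\end{pmatrix}
 -\frac1{\sqrt{2\beta}}\begin{pmatrix}X_k&\tfrac12\sqrt u\,Y_k\\0&0\end{pmatrix}.
\]
The first matrix equals $V_u\diag(\ell_u^+,\ell_u^-)V_u^{-1}$, and
$V_u^{-1}e_1=s_u^{-1}(1,-1)^\top$. Therefore
\[
 V_{u}^{-1}T_kV_{u}=\ell_{u}^+
 \begin{pmatrix}1-\xi_k&-\zeta_k\\ \xi_k&\rho_k+\zeta_k\end{pmatrix},
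 \qquad\text{while}\qquad
 V_k^{-1}V_{u}=\begin{pmatrix}1+d_k&-d_k\\-d_k&1+d_k\end{pmatrix}.
\]
Hence $V_k^{-1}T_kV_{k-1}=\ell_{k-1}^+e^{d_k-\xi_k-v_k/2}U_k$, and multiplying
over $k$ gives the first formula. The second is the same computation without
noise.
\end{proof}

\subsection{Moments of the product}

The next theorem is the core of the proof. It makes no reference to the
G$\beta$E, and it is proved in Section~\ref{sec:lyap}.

\begin{theorem}\label{thm:prod}
Let $1\le L\le\omega$, $K,S\ge1$, $k_0\in\R$ and $m_k=\omega+|k-k_0|$. Let
\[
 U_k=\begin{pmatrix}1&0\\0&\rho_k\end{pmatrix}
 +\begin{pmatrix}\eta_{k,11}&\eta_{k,12}\\ \eta_{k,21}&\eta_{k,22}\end{pmatrix},
 \qquad 1\le k\le n,
\]
be independent complex random matrices, where $\rho_k$ is deterministic and
$|\rho_k|\le1-L/\omega$. Assume that for all $k,i,j$,
\begin{gather}
 |\E\eta_{k,ij}|\le\frac K{m_k},\qquad
 \E|\eta_{k,ij}|^2\le\frac K{m_k},\qquad
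 |\eta_{k,ij}|\le\frac{KS}{\sqrt{m_k}},\label{noise}\\
 |\E\eta_{k,11}|\le Km_k^{-3/2},\qquad \E|\eta_{k,11}|^2\le Km_k^{-2}.
 \label{noise11}
\end{gather}
There are $c,C>0$ depending only on $K$ such that, if $1\le p\le cL$ and
$S^2pL\le\omega$, then
\[
 \|U_n\cdots U_1e_1-e_1\|_{2p}\le C\sqrt{p/L},\qquad
 \|U_n\cdots U_1e_2\|_{2p}\le C\big(\sqrt{p/L}+e^{-nL/(2\omega)}\big).
\]
\end{theorem}

We return to the matrices \eqref{U} and truncate them: let $\widetilde U_k=U_k$
if $Z_k\le S$, and $\widetilde U_k=\diag(1,\rho_k)$ otherwise. A Taylor
expansion, carried out in the appendix, gives the following.

\begin{lemma}\label{lem:noise}
The sequences $(\widetilde U_k)$ and $(U_k^0)$ both satisfy the hypotheses of
Theorem~\ref{thm:prod}, with $K$ depending only on $\beta$.
\end{lemma}

The scalar factor in Lemma~\ref{lem:diag} is evaluated in
Section~\ref{sec:coupling}.

\begin{proposition}\label{prop:coupling}
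On $\T_S$, we have
$e^{-\sum_{k=1}^n(\xi_k+v_k/2)}=\mathcal E_n(z)\big(1+\O(L^{-1/2})\big)$.
\end{proposition}

\begin{corollary}\label{cor}
There are $c\in(0,1)$ and $C>0$ such that, if \eqref{H} holds and $p\le cL$, then
\[
 \big\|\Gamma^{(n)}(z)\1_{\T_S}\big\|_{2p}
 +\Big\|\Big(\frac{\Phi_n(z)}{\pi_n(z)\,\mathcal E_n(z)}-1\Big)\1_{\T_S}\Big\|_{2p}
 \le C\sqrt{p/L}.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:prod} with $p=1$ gives $U_n^0\cdots U_1^0e_1=e_1+\O(L^{-1/2})$.
By Lemma~\ref{lem:diag} and $|\ell^-_n|\le|\ell^+_n|$,
\begin{equation}\label{Hermite}
 H_{n-1}=\Pi\big(1+\O(L^{-1/2})\big),\qquad
 H_n=\Pi\,\ell_n^+\big(1+\O(L^{-1/2})\big).
\end{equation}
Since $L\ge1/c$, these errors are at most $\frac12$ if $c$ is small. After
rescaling, \eqref{Gamma} reads
$(P_n,P_{n-1})^\top=H_{n-1}\mathcal E_nV_n(e_1+\Gamma^{(n)})$. Comparing with
Lemma~\ref{lem:diag}, and using \eqref{Hermite} and
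Proposition~\ref{prop:coupling}, we get
\[
 e_1+\Gamma^{(n)}=\big(1+\O(L^{-1/2})\big)\,\widetilde U_n\cdots\widetilde U_1e_1
 \qquad\text{on }\T_S .
\]
Theorem~\ref{thm:prod} now bounds the first term. The second is bounded by
\eqref{Hermite} and the identity
\[
 \frac{\Phi_n}{\pi_n\mathcal E_n}=\frac{H_{n-1}\ell_n^+}{H_n}
 \big(1+\Gamma^{(n)}_1+J_n^2\,\Gamma^{(n)}_2\big). \qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:planar} and~\ref{thm:real}}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The function $F=\varphi_N/(\pi_N\mathcal E_N)-1$ is analytic off $[-1,1]$ and
vanishes at infinity. Its supremum $M$ in modulus over $\mathscr P$ is thus
finite and attained on the rectangle $\partial\mathscr P$. By increasing $C$, we
may assume that $N$ is large.

Let $\mathscr U$ be the union of the discs of radius $r=N^{-2/9}/4$ centered on
$\partial\mathscr P$. Its area is at most $16$, and every $z\in\mathscr U$
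satisfies $\max\{(\Re z)^2-1,(\Im z)^2\}\ge N^{-2/9}/2$. Hence
Corollary~\ref{cor} applies on $\mathscr U$ with
\[
 n=N,\qquad \omega=\tfrac12N^{7/9},\qquad L=\tfrac12N^{4/9},\qquad S=p=N^{1/9}.
\]
Since $|F|^{2p}$ is subharmonic,
\[
 \E\big[M^{2p}\1_{\T_S}\big]\le\frac1{\pi r^2}\int_{\mathscr U}
 \E\big[|F(z)|^{2p}\1_{\T_S}\big]\,\d^2z\lesssim N^{4/9}\big(CN^{-1/6}\big)^{2p}.
\]
By Markov's inequality and \eqref{PT},
$\P[M\ge eCN^{-1/6}]\lesssim N^{4/9}e^{-2N^{1/9}}+Ne^{-cN^{1/9}/\log N}$, which
is enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
If $\Omega\log N$ is bounded in terms of $(\beta,\delta,R)$, the right-hand side
exceeds $1$ for small $c_R$. So we may assume that $\Omega\log N$ is large, and
then so is $N$, because $\Omega\le N^{\delta/6}$. Let $z\in\mathscr D_H$ and
$\nu=N_p\wedge N\ge N^{2\delta}/2$. We choose
\[
 n=N_H,\qquad L=\tfrac\delta2\,\Omega\log N,\qquad
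 \omega=\nu^{1/3}(2L)^{2/3},\qquad S=N^{\delta/5}.
\]
Since $\log N_p\ge\delta\log N$, we have $\omega\le\omega_N\le(\Re w)^2-n$. Since
$2L\le\nu$, we have $\omega\le\nu\le N$, and then
$\omega^{3/2}=2L\sqrt\nu\ge L\sqrt{\omega+n}$. Finally,
\[
 S^2L^2/\omega\lesssim N^{2\delta/5-2\delta/3}L^{4/3}
 \le N^{-2\delta/45}(\log N)^{4/3}\longrightarrow0 .
\]
Thus \eqref{H} holds for every $p\in[1,L]$. By \eqref{PT},
$\P[\T_S^c]\le N^{-R\Omega}$ for $N$ large. With $c,C$ as in
Corollary~\ref{cor}, Markov's inequality gives
\begin{equation}\label{Markov}
 \P\big[\{|\Gamma_N(z)|\ge\eta\}\cap\T_S\big]\le
 \Big(\frac{C^2p}{\eta^2L}\Big)^p,\qquad 1\le p\le cL .
\end{equation}
Let $\eta_R^2=cC^2e^{2R/(c\delta)}$. If $\eta\ge\eta_R$, we take $p=cL$, and
\eqref{Markov} is at most $N^{-R\Omega}$. If $\eta<\eta_R$, we take
$p=c'\eta^2L$ with $c'=\min\{c/\eta_R^2,\,1/(eC^2)\}$. The probability is then at
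most $e^{1-p}=eN^{-c'\delta\eta^2\Omega/2}$, by \eqref{Markov} if $p\ge1$ and
trivially if $p<1$.
\end{proof}

\begin{remark}
The general estimate for products in \cite[Theorem 3.5]{LP23} concerns the case
$n=k_0=N$, $\eta_{k,11}=0$, $\omega=N^{1/3}(\Omega\log N)^{2/3}$ and
$S^2=R\Omega\log N=o(N^{1/15})$, with $|\rho_k|\le e^{-\sqrt{m_k/N}}$.
Theorem~\ref{thm:prod} applies with $L=\frac12\Omega\log N$, and the argument
following \eqref{Markov} bounds
$\P[\|U_N\cdots U_1-\diag(1,0)\|\ge\eta]$ by
$c_R^{-1}(N^{-c_R\eta^2\Omega}+N^{-R\Omega})$. This is their estimate with a
constant in front of the first term, as in the last display of their proof.
\end{remark}

\section{Proof of Theorem~\ref{thm:prod}}\label{sec:lyap}

In this section, implied constants depend only on $K$. In particular they do not
depend on the large constant $A=A(K)\ge1$, which is fixed in the proof of
Lemma~\ref{lem:step}. We take $c=1/A$.

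\subsection{The Lyapunov function}

For $0\le k\le n$, set
\[
 \gamma=\frac L\omega,\qquad \varepsilon=\frac{Ap}{L},\qquad
 \sigma_k=\sqrt{\frac{\omega}{m_k}},\qquad
 \theta_k=\varepsilon\sigma_k+(1-\gamma)^{n-k}.
\]
The first three quantities lie in $(0,1]$, so $\theta_k\le2$. Since
$m_{k-1}\le m_k+1$, we have
$\sigma_{k-1}/\sigma_k\ge\frac{\omega}{\omega+1}\ge\max\{\frac12,1-\gamma\}$.
Hence
\begin{equation}\label{weights}
 \theta_{k-1}\ge\tfrac12\varepsilon\sigma_k,\qquad
 \theta_{k-1}\ge(1-\gamma)\theta_k\ge|\rho_k|\theta_k .
\end{equation}
Moreover $\sum_km_k^{-3/2}\le2(\omega^{-3/2}+2\omega^{-1/2})\le6\omega^{-1/2}$,
so that
\begin{equation}\label{budget}
 \sum_{k=1}^n\frac{\theta_k}{m_k}\le6\varepsilon+\frac1{\gamma\omega}
 \le7\varepsilon .
\end{equation}
Let $(x_0,y_0)^\top$ be $e_1$ or $e_2$, let
$(x_k,y_k)^\top=U_k\cdots U_1(x_0,y_0)^\top$, and define
\[
 Q_k=\varepsilon+|x_k-x_0|^2+\theta_k|y_k|^2 .
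\]
The term $\varepsilon\sigma_k$ in the weight is large enough for the contraction
of $y$ to pay for the noise that $y$ feeds into $x$. It is small enough for the
noise that $x$ feeds into $y$ to be summable, by \eqref{budget}. The other term
raises the weight to $\theta_n\ge1$ at the final time.

\begin{lemma}\label{lem:step}
If $A$ is large enough, there is $C=C(K)$ such that for $1\le k\le n$,
\[
 \E\big[Q_k^p\,\big|\,U_1,\dots,U_{k-1}\big]
 \le\exp\Big(\frac{Cp\,\theta_k}{\varepsilon m_k}\Big)Q_{k-1}^p .
\]
\end{lemma}

The lemma and \eqref{budget} give $\E Q_n^p\le e^{7Cp}Q_0^p$. Since
$Q_n\ge|x_n-x_0|^2+|y_n|^2$ and $Q_0\le2\varepsilon+e^{-\gamma n}|y_0|^2$, this
proves Theorem~\ref{thm:prod}.

\subsection{Proof of Lemma~\ref{lem:step}}

We condition on $U_1,\dots,U_{k-1}$. We write $x,y,Q$ for
$x_{k-1},y_{k-1},Q_{k-1}$, and we drop the index $k$ from $m_k$, $\sigma_k$,
$\rho_k$ and $\eta_{k,ij}$.

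\medskip\noindent\underline{Step 1: expansion.}
Define $q\in[0,1]$ and $\kappa$ by
\[
 q^2=\frac{\theta_{k-1}|y|^2}{Q},\qquad \kappa=\frac{q}{\sqrt{\varepsilon\sigma}} .
\]
We have $x_k=x+\eta_{11}x+\eta_{12}y$ and $y_k=\rho y+\eta_{21}x+\eta_{22}y$. By
\eqref{weights}, $\theta_k|\rho|^2\le(1-\gamma)\theta_{k-1}$. Expanding the
squares therefore gives
\begin{equation}\label{expand}
 Q_k/Q\le1-\gamma q^2+\Lambda+\Xi\le\exp\big(-\gamma q^2+\Lambda+\Xi\big),
\end{equation}
where the linear and quadratic terms in the noise are given by
\begin{align*}
 Q\Lambda&=2\Re\big[\overline{(x-x_0)}\,(\eta_{11}x+\eta_{12}y)
 +\theta_k\,\overline{\rho y}\,(\eta_{21}x+\eta_{22}y)\big],\\
 Q\,\Xi&=|\eta_{11}x+\eta_{12}y|^2+\theta_k|\eta_{21}x+\eta_{22}y|^2 .
\end{align*}
The definition of $Q$, the bound $|x|\le1+|x-x_0|$ and \eqref{weights} show that
\[
 |x-x_0|\le\sqrt Q,\qquad |x|\lesssim\sqrt{Q/\varepsilon},\qquad
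 |y|\lesssim\kappa\sqrt Q,\qquad \theta_k|\rho y|\lesssim q\sqrt Q .
\]
Consequently $\Lambda=\Re\sum_{i,j}c_{ij}\eta_{ij}$, with coefficients determined
by the conditioning, and
\begin{equation}\label{coeff}
 \begin{gathered}
 |c_{11}|\lesssim\varepsilon^{-1/2},\qquad
 |c_{12}|+|c_{21}|+|c_{22}|\lesssim\kappa,\\
 \Xi\lesssim\varepsilon^{-1}\big(|\eta_{11}|^2+\theta_k|\eta_{21}|^2\big)
 +\kappa^2\big(|\eta_{12}|^2+|\eta_{22}|^2\big).
 \end{gathered}
\end{equation}

\medskip\noindent\underline{Step 2: size of the terms.}
Let $h=1/(\varepsilon\omega)$, so that $ph=\gamma/A\le1$. From $1/m=\sigma^2/\omega$
and $\sigma\le1$ we get
\[
 \frac{\kappa^2}{m}\le hq^2,\qquad
 \frac\kappa m=\sqrt{hq^2\cdot\frac\sigma m}\le hq^2+\frac\sigma m,\qquad
 \frac1{\varepsilon m^2}\le\frac{h\sigma}m,\qquad
 \frac1{\sqrt\varepsilon\,m^{3/2}}\le\frac\sigma m .
\]
Combined with \eqref{noise}, \eqref{noise11} and \eqref{coeff}, this gives
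\[
 |\E\Lambda|\lesssim hq^2+\frac\sigma m,\qquad
 \E\Lambda^2\lesssim h\Big(q^2+\frac\sigma m\Big),\qquad
 \E\,\Xi\lesssim h\Big(q^2+\frac\sigma m\Big)+\frac{\theta_k}{\varepsilon m}.
\]
Since $\sigma\le\theta_k/\varepsilon$, there is $C=C(K)$ such that
\begin{equation}\label{drift}
 \E\Lambda+2p\,\E\Lambda^2+2\,\E\,\Xi
 \le C\Big(\frac{\gamma q^2}{A}+\frac{\theta_k}{\varepsilon m}\Big).
\end{equation}
Also $|\eta_{ij}|^2\lesssim S^2\sigma^2/\omega$, while $\varepsilon^{-1}$ and
$\kappa^2$ are at most $1/(\varepsilon\sigma)$. So \eqref{coeff} yields the
almost sure bound
\begin{equation}\label{as}
 p^2(\Lambda^2+\Xi)\lesssim p^2S^2h=\frac{S^2pL}{A\omega}\le\frac1A .
\end{equation}

\medskip\noindent\underline{Step 3: conclusion.}
Fix $A\ge C$ so large that \eqref{as} implies $p|\Lambda|\le\frac12$ and
$p\,\Xi\le\frac12$. Since $e^t\le1+t+t^2$ for $|t|\le1$,
\[
 \E e^{p(\Lambda+\Xi)}\le1+p\big(\E\Lambda+2p\,\E\Lambda^2+2\,\E\,\Xi\big)
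 \le\exp\Big(p\gamma q^2+\frac{Cp\,\theta_k}{\varepsilon m}\Big),
\]
by \eqref{drift}. The term $p\gamma q^2$ cancels against the one in the $p$-th
power of \eqref{expand}, which proves the lemma. \qed

\section{Comparison with the Gaussian field}\label{sec:coupling}

We prove Proposition~\ref{prop:coupling}. Differentiating in $u$ gives
$\partial_us_u=-1/(2s_u)$ and $\partial_uJ_u=w/(4\sqrt u\,\ell_u^+s_u)$. Since
$|w|\le2|\ell_u^+|$, Lemma~\ref{lem:hyp} shows that for $i=1,2$,
\[
 |f_i(u)|\lesssim m_u^{-1/2},\qquad
 |f_i'(u)|\lesssim m_u^{-3/2}+u^{-1/2}m_u^{-1}.
\]
The last term is at most $u^{-1/2}\omega^{-1}$ for $u\le\omega$, and at most
$u^{-3/2}+m_u^{-3/2}$ for $u>\omega$. Therefore
\begin{equation}\label{TV}
 \sup_{[0,n]}|f_i|+\int_0^n|f_i'(u)|\,\d u\lesssim\omega^{-1/2}.
\end{equation}
By a change of variables in \eqref{field},
\[
 G:=\sqrt{2/\beta}\,\mathfrak g_{n/N}(z)=-\int_0^n\big(f_1\,\d\hX+f_2\,\d\hY\big).
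\]
Summing and integrating by parts, we find
\[
 \sum_{k=1}^n\xi_k+G=\sum_{i=1,2}\Big(f_i(n)D_i(n)-\int_0^nf_i'(u)D_i(u)\,\d u\Big).
\]
On $\T_S$ this is $\O(S\omega^{-1/2})$ by \eqref{TV}, hence $\O(L^{-1/2})$ by
\eqref{H}.

Next, $v_k=(f_1^2+f_2^2)(k-1)$, also for $k=1$ because $f_2(0)=0$, and
$\E G^2=\int_0^n(f_1^2+f_2^2)\,\d u$. By \eqref{TV} again,
\[
 \Big|\sum_{k=1}^nv_k-\E G^2\Big|\le\int_0^n\big|(f_1^2+f_2^2)'\big|\,\d u
 \lesssim\omega^{-1}\le L^{-1}.
\]
Since $G$ is a centered complex Gaussian variable,
$\mathcal E_n(z)=\exp(G-\frac12\E G^2)$, and the proposition follows. \qed

\appendix
\section{Estimates for the roots and for the noise}

\begin{proof}[Proof of Lemma~\ref{lem:hyp}]
We have $s_u=w\sqrt{1-u/w^2}$ with the principal root, so
$B:=|\ell_u^+|-|\ell_u^-|\ge0$. Since $\ell_u^+\ell_u^-=u/4\ge0$, we can write
$\ell_u^\pm=|\ell_u^\pm|e^{\pm\i\phi}$, and $|\ell_u^+|+|\ell_u^-|=\sqrt{B^2+u}$.
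Thus
\[
 w=\ell_u^++\ell_u^-=\sqrt{B^2+u}\,\cos\phi+\i B\sin\phi ,
\]
which gives $B^2\ge\max\{(\Re w)^2-u,(\Im w)^2\}\ge\omega$. It follows that
$|s_u|^2=|\ell_u^+-\ell_u^-|^2\ge\omega$. Also $|s_u|^2=|w^2-u|\ge|u-k_0|$ by the
choice of $k_0$, and the first claim follows. For the second, by \eqref{H},
\[
 1-|J_u|^2=\frac B{|\ell_u^+|}\ge\frac{B}{\sqrt{B^2+u}}
 \ge\sqrt{\frac\omega{\omega+n}}\ge\frac L\omega . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
The bound on $\rho_k$ is part of Lemma~\ref{lem:hyp}, and $L\le\omega$ by
\eqref{H}. Fix $k$, drop it from the notation, and let $r=Z/\sqrt m$. On
$[k-1,k]$ we have $m_u\ge m/2$, so Lemma~\ref{lem:hyp} gives
\[
 |\xi|+|\zeta|\lesssim r,\qquad |d|+|v|\lesssim1/m\le r^2 .
\]
The top left entry of $U^0$ is $e^{-d}(1+d)=1+\O(m^{-2})$, and the other entries
of $U^0-\diag(1,\rho)$ are $\O(1/m)$. This proves the claim for $U^0$.

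On $\{Z\le S\}$ we have $r\le S/\sqrt m\le1$. The top left entry of $U$ is
$e^{\xi+v/2-d}(1+d-\xi-2d\xi)$, and Taylor expansion gives
\begin{equation}\label{Taylor}
 U-\begin{pmatrix}1&0\\0&\rho\end{pmatrix}
 =\begin{pmatrix}\frac12(v-\xi^2)&-\zeta\\ \xi&\zeta+\rho\xi\end{pmatrix}
 +\begin{pmatrix}\O(r^3)&\O(r^2)\\ \O(r^2)&\O(r^2)\end{pmatrix}.
\end{equation}
By \eqref{tail}, $\E r^j\lesssim m^{-j/2}$ for $j\le4$. The almost sure bound and
the second moment bounds in \eqref{noise} and \eqref{noise11} follow.

It remains to bound the means. The first matrix on the right of \eqref{Taylor}
is centered. Its mean on $\{Z\le S\}$ is therefore the negative of its mean on
$\{Z>S\}$, and its entries are $\O(Z^2/\sqrt m)$. By \eqref{tail} and
$S\ge(\log N)^2$,
\[
 \E\big[Z^2\1_{Z>S}\big]\lesssim e^{-cS}\lesssim1/N\lesssim1/m ,
\]
because $m\le2N$. So this matrix contributes $\O(m^{-3/2})$ to each mean. The
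second matrix contributes $\O(m^{-3/2})$ to the top left entry and $\O(1/m)$ to
the others, as required.
\end{proof}

\begin{thebibliography}{HNTW22}

\bibitem[ABZ23]{ABZ23}
F.~Augeri, R.~Butez and O.~Zeitouni.
A CLT for the characteristic polynomial of random Jacobi matrices, and the
G$\beta$E. \emph{Probab. Theory Related Fields} 186 (2023), 1--89.

\bibitem[AZ25]{AZ25}
F.~Augeri and O.~Zeitouni.
Maximum of the characteristic polynomial of random Jacobi matrices.
arXiv:2512.13289.

\bibitem[DE02]{DE02}
I.~Dumitriu and A.~Edelman.
Matrix models for beta ensembles. \emph{J. Math. Phys.} 43 (2002), 5830--5847.

\bibitem[DMN+21]{DMN21}
A.~Durmus, E.~Moulines, A.~Naumov, S.~Samsonov, K.~Scaman and H.-T.~Wai.
Tight high probability bounds for linear stochastic approximation with fixed
stepsize. arXiv:2106.01257.

\bibitem[Haj82]{Haj82}
B.~Hajek.
Hitting-time and occupation-time bounds implied by drift analysis with
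applications. \emph{Adv. in Appl. Probab.} 14 (1982), 502--525.

\bibitem[HNTW22]{HNTW22}
D.~Huang, J.~Niles-Weed, J.~A.~Tropp and R.~Ward.
Matrix concentration for products. \emph{Found. Comput. Math.} 22 (2022),
1767--1799.

\bibitem[Joh98]{Joh98}
K.~Johansson.
On fluctuations of eigenvalues of random Hermitian matrices.
\emph{Duke Math. J.} 91 (1998), 151--204.

\bibitem[JKOP20]{JKOP20}
I.~M.~Johnstone, Y.~Klochkov, A.~Onatski and D.~Pavlyshyn.
An edge CLT for the log determinant of Wigner ensembles. arXiv:2011.13723.

\bibitem[LP20]{LP20}
G.~Lambert and E.~Paquette.
Strong approximation of Gaussian $\beta$-ensemble characteristic polynomials:
the edge regime and the stochastic Airy function. arXiv:2009.05003.

\bibitem[LP23]{LP23}
G.~Lambert and E.~Paquette.
Strong approximation of Gaussian $\beta$ ensemble characteristic polynomials:
the hyperbolic regime. \emph{Ann. Appl. Probab.} 33 (2023), 549--612.
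arXiv:2001.09042.

\bibitem[LP25]{LP25}
G.~Lambert and E.~Paquette.
Bulk asymptotics of the Gaussian $\beta$-ensemble characteristic polynomial.
arXiv:2508.01458.

\bibitem[Sha95]{Sha95}
Q.-M.~Shao.
Strong approximation theorems for independent random variables and their
applications. \emph{J. Multivariate Anal.} 52 (1995), 107--130.

\end{thebibliography}

\end{document}
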